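\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Dfg}{\mathrm{D}^b_{\mathrm{fg}}}

\title[The theorem on level]{An elementary proof of the theorem on level for the increasing monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem on level of G\"unt\"urk\"un and Snowden, the main structural result about representations of the increasing monoid. We also recover their generators for the derived category and their basis for the Grothendieck group. The proof treats smooth and graded representations together, over any field. It rests on one identity for difference operators and on unique factorization of polynomials.
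\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\bf increasing monoid} $\cI$ consists of the strictly increasing maps from $\{1,2,\ldots\}$ to itself that omit only finitely many values. G\"unt\"urk\"un and Snowden \cite{GS} developed a structure theory for its representations, which includes that of $\mathbf{OI}$-modules. The theory rests on their theorem on level, whose proof comes at the end of a long study of auxiliary functors. Our aim is to prove this theorem directly from the definitions.

\subsection{Fundamental definitions}

Let $\bk$ be a field. A module will mean a left $\bk[\cI]$-module. We put $\sigma(0)=0$ for $\sigma \in \cI$. The following notions are those of \cite{GS}.
\begin{itemize}
\item A module is {\bf smooth} if for each vector $v$ there is an $n$ such that $\sigma v=v$ whenever $\sigma$ fixes $1,\ldots,n$.
\item A {\bf graded} module is a module $M=\bigoplus_{n \ge 0} M_n$ such that $\sigma M_n \subset M_{\sigma(n)}$, with $\sigma$ acting trivially on $M_n$ when $\sigma(n)=n$. Such a module is smooth.
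\end{itemize}
Throughout, $\cA$ is either the category of smooth modules or the category of graded modules. In the graded case, submodules and maps are homogeneous unless we say otherwise.

Let $\lambda=\lambda_1 \cdots \lambda_\ell$ be a word, possibly empty, in the letters $a$ and $b$. Its {\bf rank} is the number of $a$'s. Given a set $S=\{s_1<\cdots<s_\ell\}$ of positive integers, put $s_0=0$ and call $s_j-s_{j-1}$ the $j$th {\bf gap} of $S$. We say $S$ is {\bf $\lambda$-admissible} if its $j$th gap is $1$ whenever $\lambda_j=b$. The {\bf standard module} $\bE^\lambda$ has a basis vector $e_S$, of degree $s_\ell$, for each admissible $S$, and
\[
\sigma e_S = \begin{cases} e_{\sigma(S)} & \text{if $\sigma(S)$ is admissible} \\ 0 & \text{otherwise.} \end{cases}
\]
This is an action because elements of $\cI$ never shorten a gap. We regard $\bE^\lambda$ as an object of $\cA$, forgetting the grading in the smooth case. Its rank is that of $\lambda$. We write $\bA^n$ for the standard module of the word $a^n$.

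Let $\cA_{\le r}$ be the smallest class in $\cA$ that contains the standard modules of rank $\le r$ and is closed under subquotients, extensions, and direct sums; thus $\cA_{\le -1}=0$. Its members are said to have {\bf level} $\le r$.

\subsection{Main results}

We give a new proof of the following theorem.

\begin{theorem}[G\"unt\"urk\"un--Snowden] \label{thm:main}
In both the smooth and the graded case, and over any field, we have the following:
\begin{enumerate}
\item If $\lambda$ has rank $r$ and $K \subset \bE^\lambda$ is a non-zero submodule, then $\bE^\lambda/K$ has level $<r$.
\item The triangulated category $\Dfg(\cA)$ is generated by the standard modules, and $\Dfg(\cA_{\le r})$ is generated by those of rank $\le r$.
\item The Grothendieck group $\rK(\cA)$ of finitely generated objects of $\cA$ is free abelian, with basis the classes $[\bE^\lambda]$.
\end{enumerate}
\end{theorem}

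Here $\Dfg$ denotes the derived category of complexes with bounded and finitely generated cohomology. Part (a) is the theorem on level \cite[\S 11.4]{GS}, part (b) is from \cite[\S 11.5]{GS}, and part (c) is \cite[Theorem~12.1]{GS}. We use no result of \cite{GS}; even local noetherianity comes out of the argument. We also recover the parametrization of indecomposable injectives by words (Corollary~\ref{cor:inj}). We do not revisit the other results of \cite[\S\S 13--18]{GS}, such as the explicit form of the injectives and of the level categories.

\subsection{Technical highlights}

Recording the gaps of $S$ as exponents identifies $\bE^\lambda$ with a polynomial ring in $r$ variables. The action of $\cI$ is not linear over this ring, and submodules need not be ideals. Nonetheless, there is a non-zero polynomial $\Delta$, depending only on $\lambda$, with the following property: \emph{if a monomial $m$ occurs in some element of a submodule $K$, then $K$ contains the ideal $(\Delta m)$.} Each prime power factor of $\Delta m$ cuts out a module that is visibly of smaller level, and (a) follows. Part (b) is a formal consequence. For (c), we use the operators that produce $\Delta$ to show that a non-zero module embeds into a standard module in at most one way, up to a scalar.

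\subsection{Relation to previous work}

\subsubsection{The original proof}
In \cite{GS}, part (a) is proved by an induction that alternates between the smooth and graded categories. To pass between them, the authors establish the canonical grading of finite length modules (\S 7), the multiplicity one theorem and exactness of truncation (\S 8), a Serre quotient description and an acyclicity theorem (\S 9), and a computation of the completion functor on standard modules (\S 10). They also need a Gr\"obner bound on saturation (\S 11.2). Their proof of (c) uses the completion functor and a derived functor again. None of this is needed here. We know of no other earlier proof of Theorem~\ref{thm:main}. Gan and Li \cite{GL1} give a different approach to one of its applications, the finiteness of regularity.

Two elementary ideas below are taken from \cite{GS}. These are the identification of $\bA^n$ with a polynomial ring, used in \S 4.2 there for monomial submodules, and the filtration by the size of a gap, used in \S 11.2 there for the last gap.

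\subsubsection{Permutation modules}
The closest precedent for our method is the proof by Boja\'nczyk, Fijalkow, Klin, and Moerman \cite[\S 4.1]{BFKM} that the permutation module of $\operatorname{Aut}(\mathbf{Q},<)$ on $n$-element sets has finite length; see also \cite{YBK}. They take iterated differences to turn any non-zero vector into an alternating sum called a cog, and show that the cogs span the common kernel of the maps deleting one element. This kernel also appears in the description of simple saturated $\mathbf{OI}$-modules by Gan and Li \cite[Theorem~4.9]{GL2}. The idea of combining differences with deletions is due to \cite{BFKM}, and for $\lambda=a^n$ our element $\Delta m$ is a cog.

Over $\mathbf{Q}$ all cogs lie in one orbit and gaps have no size, so the letter $b$ does not arise. What we add is the polynomial form of the argument, which handles all words and keeps track of small gaps, and the rigidity statement behind (c).

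\subsection{Outline}

In \S \ref{s:std} we set up the polynomial model and the difference operators. In \S \ref{s:level} we prove parts (a) and (b), and in \S \ref{s:groth} we prove part (c).

\subsection{Notation}

\begin{itemize}
\item $\alpha_n$, for $n \ge 1$: the element of $\cI$ that omits only $n$. It fixes $i<n$ and sends $i \ge n$ to $i+1$. These elements generate $\cI$, since a map that omits $n$ equals $\alpha_n \tau$ for some $\tau$ omitting fewer values.
\item $\cC_r$: the smallest class in $\cA$ that contains $0$ and the standard modules of rank $\le r$ and is closed under subquotients and extensions. Thus $\cC_r \subset \cA_{\le r}$ and $\cC_{-1}=0$.
\item $c_S(f)$: the coefficient of $e_S$ in $f \in \bE^\lambda$. We say $S$ {\bf occurs} in $f$ if $c_S(f) \ne 0$.
\end{itemize}

\section{Standard modules} \label{s:std}

In this section, $\lambda$ is a word of length $\ell$ and rank $r$.

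\subsection{The polynomial model}

Let $R$ be the polynomial ring over $\bk$ with a variable $x_j$ for each $j$ such that $\lambda_j=a$. We also set
\[
x_j=0 \quad \text{if $\lambda_j=b$}, \qquad\qquad x_{\ell+1}=1.
\]
Identify $\bE^\lambda$ with $R$, as a vector space, by
\[
e_S=\prod_{\lambda_j=a} x_j^{s_j-s_{j-1}-1}.
\]
The degree of $e_S$ is $\ell$ more than its degree as a polynomial. If $s_{j-1}<n \le s_j$, then $\alpha_n$ lengthens the $j$th gap of $S$ by one and preserves the others. If $n>s_\ell$, it fixes $S$. Putting $s_{\ell+1}=\infty$, we therefore have
\begin{equation} \label{eq:action}
\alpha_n e_S = x_j e_S \qquad \text{for $s_{j-1}<n \le s_j$ and $1 \le j \le \ell+1$.}
\end{equation}
It follows that monomial ideals are submodules, and that each monomial divisible by $e_S$ has the form $\sigma e_S$ with $\sigma \in \cI$.

\begin{proposition} \label{prop:factors}
Let $h \in R$ be one of the following:
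\begin{enumerate}
\item $x_j^n$, where $\lambda_j=a$;
\item $x_{j+1}-x_j$, where $j<\ell$ and $\lambda_j=\lambda_{j+1}=a$;
\item $1-x_\ell$, where $\lambda_\ell=a$ and we are in the smooth case.
\end{enumerate}
Then the ideal $(h)$ is a submodule of $\bE^\lambda$, and $R/(h)$ belongs to $\cC_{r-1}$.
\end{proposition}

\begin{proof}
(a) It suffices to treat the quotients $(x_j^{i-1})/(x_j^i)$ for $i \ge 1$. This quotient has a basis consisting of the $e_S$ whose $j$th gap is $i$. Let $\mu$ be obtained from $\lambda$ by replacing the $j$th letter with $b^i$. Adding to $S$ all integers strictly between $s_{j-1}$ and $s_j$ gives a degree-preserving bijection from this basis to that of $\bE^\mu$. On either side, $\sigma$ kills the basis vector exactly when it lengthens the $j$th gap of $S$ or a gap labeled $b$. Otherwise $\sigma$ is a translation on $[s_{j-1},s_j]$, and so respects the bijection. Thus the quotient is isomorphic to $\bE^\mu$, which has rank $r-1$.

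(b, c) Put $j=\ell$ in case (c). Let $\mu$ be obtained from $\lambda$ by deleting the $j$th letter; it has rank $r-1$. No admissibility condition involves $s_j$, and an $\ell$-element set $S$ is $\lambda$-admissible if and only if $S \setminus \{s_j\}$ is $\mu$-admissible. Hence
\[
\pi \colon \bE^\lambda \to \bE^\mu, \qquad \pi(e_S)=e_{S \setminus \{s_j\}}
\]
is $\cI$-linear, and it is homogeneous in case (b). In case (b), $\pi$ merges two gaps: it substitutes the variable $y$ of the merged gap for both $x_j$ and $x_{j+1}$, and then multiplies by $y$. In case (c), it substitutes $1$ for $x_\ell$. In both cases $\ker(\pi)=(h)$, so $R/(h)$ embeds into $\bE^\mu$.
\end{proof}

\subsection{Difference operators}

Put $\partial_n=\alpha_{n+1}-\alpha_n \in \bk[\cI]$. For a finite set $P=\{p_1<\cdots<p_t\}$ of positive integers, put $\partial_P=\partial_{p_1} \cdots \partial_{p_t}$. For $1 \le j \le \ell$ put $\delta_j=x_{j+1}-x_j$, and define
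\[
\Delta=\prod_{\delta_j \ne 0} \delta_j, \qquad\qquad S^{\circ}=\{s_j \mid \delta_j \ne 0\}.
\]
Note that $\delta_j=0$ exactly when $j<\ell$ and $\lambda_j=\lambda_{j+1}=b$. The following identity is the heart of the paper.

\begin{proposition} \label{prop:extract}
Let $f \in \bE^\lambda$. For every admissible $S$ we have
\[
\partial_{S^{\circ}} f = c_S(f) \cdot \Delta e_S.
\]
Moreover, the maximal sets $P$ with $\partial_P f \ne 0$ are the sets $S^{\circ}$ with $S$ occurring in $f$.
\end{proposition}

\begin{proof}
Let $T=\{t_1<\cdots<t_\ell\}$ be admissible. By \eqref{eq:action}, $\partial_n e_T$ vanishes if $n \notin T$, and equals $\delta_j e_T$ if $n=t_j$. Every set occurring in $\partial_n e_T$ has the same elements below $n$ as $T$ does. Since the factors of $\partial_P$ are applied in decreasing order, induction on $|P|$ gives
\[
\partial_P e_T = \begin{cases} \big( \prod_{t_j \in P} \delta_j \big) e_T & \text{if $P \subset T$} \\ 0 & \text{otherwise.} \end{cases}
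\]
In particular, $\partial_P e_T=0$ unless $P \subset T^{\circ}$.

The sets $T^{\circ}$ all have the same size. Also, $T^{\circ}$ determines $T$, because $t_j=t_{j-1}+1$ when $\delta_j=0$. Thus $S^{\circ} \subset T^{\circ}$ only if $S=T$. Both statements follow.
\end{proof}

\begin{example}
Let $\lambda=aa$ and $f=e_{\{1,3\}}+e_{\{2,3\}}=x_2+x_1$. Then $\partial_1 \partial_3$ kills the second term, and
\[
\partial_1 \partial_3 f = e_{\{1,4\}}-e_{\{2,4\}}-e_{\{1,5\}}+e_{\{2,5\}} = (x_2-x_1)(1-x_2) \cdot x_2.
\]
\end{example}

\begin{corollary} \label{cor:ideal}
Let $K \subset \bE^\lambda$ be a submodule. If $S$ occurs in some $f \in K$, then $K$ contains the ideal $(\Delta e_S)$. In particular, any two non-zero submodules of $\bE^\lambda$ have non-zero intersection.
\end{corollary}

\begin{proof}
Let $e_T$ be a monomial divisible by $e_S$, and write $e_T=\sigma e_S$. As $\sigma$ is injective, we have $c_T(\sigma f)=c_S(f) \ne 0$. Applying $\partial_{T^{\circ}}$ to $\sigma f$ shows that $\Delta e_T \in K$, and these elements span the ideal. The last statement holds because $R$ is a domain.
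\end{proof}

\section{The theorem on level} \label{s:level}

\subsection{The main theorem}

Since $\cC_{r-1} \subset \cA_{\le r-1}$, the following result gives Theorem~\ref{thm:main}(a).

\begin{theorem} \label{thm:level}
If $\lambda$ has rank $r$ and $K \subset \bE^\lambda$ is a non-zero submodule, then $\bE^\lambda/K$ belongs to $\cC_{r-1}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:ideal}, $K$ contains an ideal $(h)$ with $h=\Delta e_S$. Up to sign, each non-zero $\delta_j$ is $1$, a variable, a difference of two consecutive variables, or $1-x_\ell$ with $\lambda_\ell=a$.

In the graded case we can discard a factor of the last kind. Indeed, if it is present then $h=(1-x_\ell)h'$ with $h'$ homogeneous. For each monomial $m$, the element $mh'$ is a homogeneous component of $mh$, and so lies in $K$. We then replace $h$ with $h'$.

Now $h=\pm h_1 \cdots h_t$, where the $h_i$ are pairwise coprime and appear in the list of Proposition~\ref{prop:factors}. By unique factorization, $(h)=\bigcap_i (h_i)$. Thus $(h)$ is a submodule, and we have an injection of modules
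\[
R/(h) \longrightarrow \bigoplus_{i=1}^t R/(h_i).
\]
The target lies in $\cC_{r-1}$. Hence so do $R/(h)$ and its quotient $\bE^\lambda/K$.
\end{proof}

\subsection{Some consequences of the main theorem}

The deductions in this subsection are formal. Those of Proposition~\ref{prop:filt} and Theorem~\ref{thm:main}(b) follow \cite[\S 11.5]{GS}.

\begin{proposition} \label{prop:fg}
Every finitely generated object of $\cA$ is noetherian and lies in some $\cC_r$. The finitely generated objects of $\cA_{\le r}$ are exactly the objects of $\cC_r$.
\end{proposition}

\begin{proof}
A module is noetherian if all of its proper quotients are. So Theorem~\ref{thm:level} and induction on $r$ show that the objects of $\cC_r$ are noetherian.

Let $M \in \cA$, and let $v \in M$ be fixed by all maps that fix $1,\ldots,n$; in the graded case, take $v \in M_n$. Any $\sigma \in \cI$ factors as $\sigma' \tau$, where $\sigma'$ agrees with $\sigma$ on $[0,n]$ and is a translation on $[n,\infty)$, and $\tau$ fixes $1,\ldots,n$. Thus $\sigma v$ depends only on $\sigma(1),\ldots,\sigma(n)$, and there is a map $\bA^n \to M$ taking $e_{\{1,\ldots,n\}}$ to $v$. A finitely generated $M$ is therefore a quotient of a finite sum of modules $\bA^n$. This proves the first statement.

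Now consider the class of objects whose finitely generated submodules all lie in $\cC_r$. It contains $\cC_r$ and is closed under subquotients and direct sums. It is closed under extensions because finitely generated modules are noetherian. It therefore contains $\cA_{\le r}$, which proves the second statement.
\end{proof}

\begin{proposition} \label{prop:filt}
Every object of $\cC_r$ has a finite filtration in which each graded piece is isomorphic to a non-zero submodule of a standard module of rank $\le r$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=-1$ being trivial. An object of $\cC_r$ has a finite filtration whose pieces are subquotients of standard modules of rank $\le r$, since this property passes to subquotients and extensions. Let $L/K$ be a non-zero piece, with $K \subset L \subset \bE^\lambda$. If $K=0$, it has the required form. Otherwise it lies in $\cC_{r-1}$ by Theorem~\ref{thm:level}, and we refine it by the inductive hypothesis.
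\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
A non-zero submodule $K$ of a standard module of rank $s$ sits in an exact sequence
\begin{equation} \label{eq:ses}
0 \to K \to \bE^\lambda \to \bE^\lambda/K \to 0
\end{equation}
whose last term lies in $\cC_{s-1}$. By Proposition~\ref{prop:filt} and induction on $s$, a triangulated subcategory that contains the standard modules of rank $\le s$ contains all of $\cC_s$. A complex with bounded cohomology is built from shifts of its cohomology modules by finitely many triangles, so Proposition~\ref{prop:fg} completes the proof.
\end{proof}

\section{Grothendieck groups} \label{s:groth}

\subsection{Rigidity}

We first show that a non-zero submodule of $\bE^\lambda$, regarded as an abstract module, determines both $\lambda$ and its position in $\bE^\lambda$.

\begin{lemma} \label{lem:word}
Let $K \subset \bE^\lambda$ be a non-zero submodule. If there is an injective module map $\phi \colon K \to \bE^\mu$, then $\lambda=\mu$.
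\end{lemma}

\begin{proof}
Fix an integer $d$ larger than the lengths of both words. Call an admissible set {\bf sparse} if its gaps labeled $a$ all exceed $d$. In each of the two standard modules, the sparse sets span a non-zero monomial ideal, and hence a submodule. Applying the last statement of Corollary~\ref{cor:ideal} in $\bE^\lambda$ and then in $\bE^\mu$, we find a non-zero $f \in K$ such that only sparse sets occur in $f$ and in $\phi(f)$.

The elements $f$ and $\phi(f)$ are killed by the same operators $\partial_P$. By Proposition~\ref{prop:extract}, we thus have $S^{\circ}=T^{\circ}$ for some sparse $\lambda$-admissible $S$ and some sparse $\mu$-admissible $T$.

Break $S \cup \{0\}$ into maximal runs of consecutive integers. The endpoints of these runs form the set $S^{\circ} \cup \{0\}$. Each run has diameter less than $d$, and different runs are more than $d$ apart. So $S \cup \{0\}$ is obtained from $S^{\circ} \cup \{0\}$ by filling in every gap of size at most $d$. The same rule applies to $T$, whence $S=T$. Finally, a sparse set determines its word, as the letters $b$ mark exactly the gaps equal to $1$.
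\end{proof}

\begin{proposition} \label{prop:rigid}
Let $\lambda$ have rank $r$, and let $K \subset \bE^\lambda$ be a non-zero submodule.
\begin{enumerate}
\item $K$ does not belong to $\cC_{r-1}$.
\item Every module map $\phi \colon K \to \bE^\lambda$ is a scalar multiple of the inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise, by Proposition~\ref{prop:filt}, some non-zero submodule of $K$ embeds into a standard module of rank $<r$. This contradicts Lemma~\ref{lem:word}.

(b) Choose $f \in K$ and $S$ with $c_S(f)=1$, and put $c=c_S(\phi(f))$. By Proposition~\ref{prop:extract},
\[
\phi(\Delta e_S)=\phi(\partial_{S^{\circ}} f)=\partial_{S^{\circ}} \phi(f)=c \cdot \Delta e_S.
\]
Thus $\phi-c$ has non-zero kernel, and so its image lies in $\cC_{r-1}$ by Theorem~\ref{thm:level}. This image is a submodule of $\bE^\lambda$, so it vanishes by (a).
\end{proof}

\subsection{The basis}

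Let $\bZ\{a,b\}$ be the free abelian group on the set of words. We now construct an inverse to the map $\bZ\{a,b\} \to \rK(\cA)$ given by $\lambda \mapsto [\bE^\lambda]$, by the usual Jordan--H\"older argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The classes $[\bE^\lambda]$ span $\rK(\cA)$, by Propositions~\ref{prop:fg} and~\ref{prop:filt}, the sequence \eqref{eq:ses}, and induction on rank. To prove independence, it suffices to define an isomorphism invariant $\chi(M) \in \bZ\{a,b\}$ for $M \in \bigcup_r \cC_r$ that is additive in short exact sequences and satisfies $\chi(\bE^\lambda)=\lambda$. We start with $\chi(0)=0$. Suppose that $\chi$ has been defined on $\cC_{r-1}$ with these properties. We extend it to $\cC_r$ in two steps.

\textit{\textbf{Step 1.}}
Call $M$ {\bf elementary} if either it lies in $\cC_{r-1}$, or it is non-zero and admits an embedding $\iota \colon M \to \bE^\lambda$ with $\lambda$ of rank $r$. The two cases are exclusive by Proposition~\ref{prop:rigid}(a). In the second case, put
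\[
\chi(M)=\lambda-\chi(\bE^\lambda/\iota(M)).
\]
The last term is defined by Theorem~\ref{thm:level}. The word $\lambda$ depends only on $M$ by Lemma~\ref{lem:word}, and so does the submodule $\iota(M)$ by Proposition~\ref{prop:rigid}(b). Thus $\chi(M)$ is well-defined, and $\chi(\bE^\lambda)=\lambda$.

We claim that if $M$ is elementary and $N \subset M$, then $N$ and $M/N$ are elementary and $\chi(M)=\chi(N)+\chi(M/N)$. This is clear if $M \in \cC_{r-1}$ or $N=0$. Otherwise we may assume $0 \ne N \subset M \subset \bE^\lambda$. The claim then follows by applying $\chi$ to the exact sequence
\[
0 \to M/N \to \bE^\lambda/N \to \bE^\lambda/M \to 0,
\]
whose terms lie in $\cC_{r-1}$ by Theorem~\ref{thm:level}.

\textit{\textbf{Step 2.}}
Any $M \in \cC_r$ has a finite filtration with elementary pieces (Proposition~\ref{prop:filt}). Define $\chi(M)$ to be the sum of the values of $\chi$ on the pieces. By Step~1, refining the filtration does not change this sum. By the Schreier refinement theorem, any two finite filtrations of $M$ have refinements with the same pieces, up to order and isomorphism. Hence $\chi(M)$ is well-defined. For $N \subset M$, filtrations of $N$ and $M/N$ combine to give one of $M$, and so $\chi$ is additive on $\cC_r$.
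\end{proof}

\subsection{Injective modules}

We close with one more consequence, which is part of \cite[Theorem~14.2]{GS}. Colimits in $\cA$ are computed on underlying vector spaces, and the $\bA^n$ are generators. Thus $\cA$ is a Grothendieck category, and has injective envelopes.

\begin{corollary} \label{cor:inj}
Taking $\lambda$ to the injective envelope of $\bE^\lambda$ gives a bijection from words to isomorphism classes of indecomposable injectives of $\cA$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:ideal}, every non-zero submodule of $\bE^\lambda$ is essential. The envelope of $\bE^\lambda$ is therefore indecomposable, and is also the envelope of each such submodule. By Propositions~\ref{prop:fg} and~\ref{prop:filt}, any indecomposable injective contains a copy of a non-zero submodule of some $\bE^\lambda$, and so is its envelope. Finally, if $\bE^\lambda$ and $\bE^\mu$ have the same envelope then they meet non-trivially inside it, and $\lambda=\mu$ by Lemma~\ref{lem:word}.
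\end{proof}

\end{document}
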